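\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\upshape(\alph*)}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathbf d}
\DeclareMathOperator{\err}{err}

\begin{document}
\title{Corners of the feasible region of induced graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The feasible region of a quantum graph $Q$ records which pairs of edge density and induced $Q$-density can be approached by large graphs. Liu, Mubayi, and Reiher proved that its boundary functions are continuous and differentiable almost everywhere. We show that they have one-sided derivatives at every point and are continuously differentiable apart from countably many corners. A corner pointing out of the region can occur only at a rational edge density, and there every extremal graph limit is a regular blow-up of a finite graph.

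These results are sharp in several respects. Every rational density in $(0,1)$ carries such a corner for some $Q$, and the derivatives obey no prescribed modulus of continuity. Moreover, we construct a quantum graph whose upper boundary is, on an interval, an explicit function that has a dense set of corners and is nowhere twice differentiable.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Feasible regions}
For graphs $F$ and $G$ let $\rho(F,G)$ be the proportion of the $v(F)$-element subsets of $V(G)$ that induce a copy of $F$, and write $\rho(G)=\rho(K_2,G)$. If $Q=\sum a_iF_i$ is a \emph{quantum graph}, that is, a finite formal sum of graphs with real coefficients, we put $\rho(Q,G)=\sum a_i\rho(F_i,G)$. The following notion is due to Liu, Mubayi, and Reiher~\cite{LMR}.

\begin{definition}
The \emph{feasible region} $\Omega_{\rm ind}(Q)$ consists of all limits of sequences $(\rho(G_n),\rho(Q,G_n))$ with $v(G_n)\to\infty$. For $x\in[0,1]$, the least and the greatest $y$ with $(x,y)\in\Omega_{\rm ind}(Q)$ are denoted by $i(Q,x)$ and $I(Q,x)$.
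\end{definition}

Their main general result reads as follows.

\begin{theorem}[Liu, Mubayi, and Reiher~\cite{LMR}]\label{thm:LMR}
For every quantum graph $Q$, the set $\Omega_{\rm ind}(Q)$ is the region between the graphs of $i(Q,\cdot)$ and $I(Q,\cdot)$. Both functions are continuous, and differentiable almost everywhere.
\end{theorem}

The boundaries that have been computed are much smoother than this. For example, the clique density theorem of Razborov, Nikiforov, and Reiher (see~\cite{Re16}) shows that $i(K_r,\cdot)$ consists of algebraic arcs meeting at the densities $1-1/k$ of Tur\'an graphs. Balogh, Lidick\'y, and Luo~\cite{BLL}, who proved that $I(K_{2,2,1},\cdot)$ has at least two local maxima, conjecture a similar shape for that function.

General density problems, on the other hand, can be very irregular. Hatami and Norin~\cite{HN19} asked whether the boundaries of regions defined by subgraph densities are always as well behaved as in the clique case, and found a nowhere differentiable boundary under an additional exact density constraint. Cooper, Kr\'al', and Martins~\cite{CKM} showed that the unique optimizer of a quantum graph can contain an arbitrary graph limit. To our knowledge, Theorem~\ref{thm:LMR} has remained the strongest differentiability statement valid for all $Q$.

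\subsection{General results}
Since $i(Q,x)=-I(-Q,x)$, we only discuss the upper boundary. A \emph{graphon} is a symmetric measurable function $W\colon\Omega^2\to[0,1]$ on a probability space~$\Omega$. We write $\rho(W)$ for its edge density and $Q(W)$ for its induced $Q$-density. It is \emph{extremal at $x$} if $\rho(W)=x$ and $Q(W)=I(Q,x)$. It is a \emph{regular blow-up} if, up to null sets, it is a $\{0,1\}$-valued step function with finitely many steps and all points have the same degree.

\begin{theorem}\label{thm:main}
For every quantum graph $Q$, the function $I=I(Q,\cdot)$ is Lipschitz and has the following properties.
\begin{enumerate}
\item The right derivative $I'_+(x)$ exists for all $x\in[0,1)$, the left derivative $I'_-(x)$ exists for all $x\in(0,1]$, and
\[
 \lim_{y\downarrow x}I'_\pm(y)=I'_+(x),\qquad \lim_{y\uparrow x}I'_\pm(y)=I'_-(x).
\]
\item For every $\eps>0$ only finitely many $x$ satisfy $|I'_+(x)-I'_-(x)|\ge\eps$. Hence $I$ is differentiable outside a countable set, and $I'$ is continuous on its domain.
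\item If $I'_-(x)>I'_+(x)$, then $x$ is rational and every graphon that is extremal at $x$ is a regular blow-up.
\end{enumerate}
\end{theorem}

We call $x$ a \emph{corner} if $I'_-(x)\ne I'_+(x)$, and an \emph{outward corner} in the situation of~(c). Note that (c) holds for arbitrary real coefficients.

The proof uses the Lagrange multipliers that arise from inserting a vertex. Such variations are familiar from Razborov's differential method~\cite{Ra07} and from the ``worth'' functional of Radin and Sadun~\cite{RS}. Reading off derivatives of an optimal value from the optimizers is also a classical idea, see Danskin~\cite{Da}. The difficulty is that the multiplier need not be unique. We show that this happens only for regular blow-ups, and that near them the problem can be reduced to a semialgebraic one.

\subsection{Irregular boundaries}
One might hope to go further and prove that the boundary is piecewise algebraic, or at least twice differentiable almost everywhere. Both statements are false. Let $\{t\}$ be the fractional part of $t$ and consider the following relative of Takagi's function:
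\[
 T(t)=\sum_{n\ge0}16^{-n}g(4^nt),\qquad\text{where } g(t)=\{t\}(1-\{t\}).
\]

\begin{theorem}\label{thm:T}
There are a quantum graph $Q$ with rational coefficients and a rational $c>0$ such that $I(Q,\frac12+ct)=T(t)$ for all $t\in[0,1]$.
\end{theorem}

\begin{corollary}\label{cor:T}
On the interval $(\frac12,\frac12+c)$ this function $I(Q,\cdot)$ has a dense set of corners, its derivative has unbounded variation on every subinterval, and it has a second order Taylor expansion at no point. Its graph cannot be covered by countably many algebraic curves.
\end{corollary}

Two simpler examples show that the rationality in Theorem~\ref{thm:main}(c) cannot be refined and that the convergence in Theorem~\ref{thm:main}(a) can be arbitrarily slow.

\begin{proposition}\label{prop:ex}\leavevmode
\begin{enumerate}
\item Every rational $x\in(0,1)$ is an outward corner of $I(Q,\cdot)$ for some $Q$.
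\item Let $\omega$ be a positive function with $\omega(h)\to0$ as $h\downarrow0$. There is a quantum graph $Q$ such that $I=I(Q,\cdot)$ satisfies $I(\frac12)=I'(\frac12)=0$, but $I(\frac12+h)\ge h\,\omega(h)$ for arbitrarily small $h>0$.
\end{enumerate}
\end{proposition}

\subsection*{Organization}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:gen}, Theorem~\ref{thm:T} and its corollary in Section~\ref{sec:T}, and Proposition~\ref{prop:ex} in Section~\ref{sec:ex}. Section~\ref{sec:rem} lists some open problems.

\section{Proofs of general results}\label{sec:gen}

We use two standard facts about graph limits~\cite{Lo}. First, $\Omega_{\rm ind}(Q)$ is the set of all points $(\rho(W),Q(W))$, and graphons on $[0,1]$ suffice for this. Second, every sequence of graphons on $[0,1]$ has a subsequence which, after measure preserving rearrangements, converges in the cut norm $\|\cdot\|_\square$, and all densities are continuous in this norm.

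Fix $Q$ and write $I=I(Q,\cdot)$. Let $J_M(x)$ be the maximum of $Q(W)$ over all step graphons with at most $M$ steps and edge density $x$. The operations $W\mapsto W+s(1-W)$ and $W\mapsto(1-s)W$ create no new steps and move $W$ in $L^1$ by exactly the change in edge density. Since $Q(W)$ is Lipschitz in $L^1$, both $I$ and $J_M$ are Lipschitz.

By the Tarski--Seidenberg theorem $J_M$ is semialgebraic. A semialgebraic function of one variable is piecewise $C^1$ with monotone derivative, with finitely many pieces~\cite{vdD}. Hence, for every $x_0<1$,
\begin{equation}\label{eq:J}
 \text{$J_M$ is differentiable just to the right of $x_0$, and $\lim_{x\downarrow x_0}J_M'(x)$ exists.}
\end{equation}

\subsection{Multipliers}
For a suitable $k\ge2$ we can write
\[
 Q(W)=\int_{\Omega^k}\Phi\bigl((W(x_i,x_j))_{i<j}\bigr)\,dx_1\cdots dx_k,
\]
where the polynomial $\Phi$ is affine in each variable and invariant under permutations of~$[k]$. A \emph{row} is a measurable function $f\colon\Omega\to[0,1]$, for instance $W_u=W(u,\cdot)$. Let $Q_W(f)$ be the above integral with $W(x_1,x_j)$ replaced by $f(x_j)$ for all $j\ge2$, and set
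\[
 V_W(f)=\frac k2\bigl(Q_W(f)-Q(W)\bigr),\qquad E_W(f)=\int f-\rho(W).
\]
Let $D_W(f,f')$ be $\binom k2$ times the integral of the partial derivative $\partial_{12}\Phi$, with $W(x_1,x_j)$ and $W(x_2,x_j)$ replaced by $f(x_j)$ and $f'(x_j)$ for $j\ge3$. It is symmetric in $f$ and $f'$.

\begin{lemma}\label{lem:var}
The following hold with implicit constants depending only on $\Phi$.
\begin{enumerate}
\item Scale the measure by $1-t$ and insert a new point of measure $t$ with row $f$. Then $\rho$ changes by $2tE_W(f)+O(t^2)$ and $Q$ by $2tV_W(f)+O(t^2)$.
\item Let $S\subseteq\Omega$ have measure $\sigma\le\frac12$. Scale the measure on $S$ by $1-t$, where $t\in[0,1]$, and renormalize. Then $\rho$ changes by $-2t\int_SE_W(W_u)\,du+O(t^2\sigma^2)$ and $Q$ by $-2t\int_SV_W(W_u)\,du+O(t^2\sigma^2)$.
\item $V_W(f')-V_W(f)=\int D_W(f,W_v)(f'-f)(v)\,dv+O(\|f'-f\|_1^2)$.
\item If $U^s=(1-s)W+sU$, then $\frac d{ds}Q(U^s)=\iint D_{U^s}(U^s_u,U^s_v)\,(U-W)(u,v)\,du\,dv$.
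\item $E$, $V$, and $D$ are Lipschitz in the graphon with respect to $\|\cdot\|_\square$ and in the rows with respect to $\|\cdot\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), expand the product measure to first order. For (c) and (d), expand $\Phi$ and use its symmetry. In (c), each higher order term contains two factors $(f'-f)(x_j)$ with different $j$. For (e), change the factors of each monomial one at a time. When $W(x_i,x_j)$ is changed, no other factor depends on both $x_i$ and $x_j$, so the error is bounded by the cut norm.
\end{proof}

The \emph{$\lambda$-deficiency} of a row $f$ is $\lambda E_W(f)-V_W(f)$. Let $\Lambda(W)$ be the set of all $\lambda\in\RR$ for which every row has nonnegative $\lambda$-deficiency. Both $E_W(W_u)$ and $V_W(W_u)$ have mean zero, so
\begin{equation}\label{eq:zero}
 \lambda\in\Lambda(W)\quad\Longrightarrow\quad V_W(W_u)=\lambda E_W(W_u)\ \text{ for almost all }u.
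\end{equation}
If $W$ is extremal at $x\in(0,1)$ and both one-sided derivatives exist at $x$, then Lemma~\ref{lem:var}(a) with $t\to0$ gives
\begin{equation}\label{eq:ins}
 V_W(f)\le
 \begin{cases} I'_+(x)E_W(f)&\text{if }E_W(f)\ge0,\\ I'_-(x)E_W(f)&\text{if }E_W(f)\le0.\end{cases}
\end{equation}
In particular, $I'(x)\in\Lambda(W)$ whenever $I'(x)$ exists.

\begin{lemma}\label{lem:rigid}
Suppose that $\lambda'<\lambda$ both belong to $\Lambda(W)$. For a row $f$ let $f^\sharp$ be the indicator function of $\{v\colon D_W(f,W_v)\ge(\lambda+\lambda')/2\}$.
\begin{enumerate}
\item If the $\lambda$-deficiency and the $\lambda'$-deficiency of $f$ are at most $\eta^2$, where $0<\eta\le1$, then $\|f-f^\sharp\|_1=O(\eta/(\lambda-\lambda'))$.
\item $W$ is a regular blow-up.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D_f(v)=D_W(f,W_v)$ and let $\mu\in\{\lambda,\lambda'\}$. The row $f+\eta(\one[D_f>\mu]-f)$ has nonnegative $\mu$-deficiency. By Lemma~\ref{lem:var}(c) this implies
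\begin{equation}\label{eq:slack}
 \int f\,(\mu-D_f)_++\int(1-f)(D_f-\mu)_+=O(\eta).
\end{equation}
Part (a) follows by using the first integral for $\mu=\lambda$ and the second for $\mu=\lambda'$.

Let $\mathcal Z$ be the set of rows, modulo null sets, for which both deficiencies vanish. By~\eqref{eq:zero} it contains almost every $W_u$. As $E_W$ vanishes on $\mathcal Z$, almost all degrees are equal. For $f\in\mathcal Z$ the left side of \eqref{eq:slack} is zero. So almost everywhere we have either $f=0$ and $D_f\le\lambda'$, or $f=1$ and $D_f\ge\lambda$. Consequently, any $f,f'\in\mathcal Z$ satisfy
\[
 (\lambda-\lambda')\,|f(v)-f'(v)|\le|D_f(v)-D_{f'}(v)|\le C\|f-f'\|_1
\]
for almost all $v$, with $C$ from Lemma~\ref{lem:var}(e). If $f\ne f'$, we obtain first $\|f-f'\|_1\ge(\lambda-\lambda')/C$ and then $\|D_f-D_{f'}\|_1\ge(\lambda-\lambda')^2/C$.

However, the functions $D_f$ form a totally bounded subset of $L^1$. Indeed, let $U$ be a step graphon close to $W$ in $L^1$. Then $D_f$ is within $O(\|W-U\|_1)$ of the function $v\mapsto D_W(f,U_v)$, which is uniformly bounded and constant on the steps of $U$. Therefore $\mathcal Z$ is finite. Thus $W$ is a symmetric $\{0,1\}$-valued function with finitely many distinct rows, and hence a step function.
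\end{proof}

\subsection{Rounding to step graphons}
The next lemma is the main step. It deforms a graphon near a regular blow-up into a step graphon of bounded complexity. The edge density moves in one direction only, and $Q-\lambda\rho$ loses only a small fraction of that movement.

\begin{lemma}\label{lem:round}
Let $W_n\to W$ in the cut norm, $\lambda_n\in\Lambda(W_n)$, and $\lambda_n\to\lambda$. Suppose that $\Lambda(W)$ contains some $\lambda'\ne\lambda$. Then $W$ is a regular blow-up, say with $r$ steps. Moreover, for every $\eps>0$ and all large $n$ there are graphons $U^s$, $s\in[0,2]$, such that
\begin{enumerate}
\item $U^0=W_n$ and $U^2$ has at most $2^r$ steps;
\item $h(s)=\rho(U^s)-\rho(W_n)$ is continuous, $|h(s)|\le\eps$, and $(\lambda-\lambda')h(s)\ge0$;
\item $Q(U^s)-Q(W_n)\ge\lambda h(s)-\eps|h(s)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Complementing $Q$, all graphons, and all rows preserves $V$ and reverses the signs of $E$, of the multipliers, and of $h$. So we may assume $\lambda'<\lambda$. By Lemma~\ref{lem:var}(e) we have $\lambda\in\Lambda(W)$, so $W$ is a regular blow-up. In particular, $\|W_n-W\|_1\le r^2\|W_n-W\|_\square\to0$.

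Fix a small $\eta>0$ and let $n$ be large in terms of $\eta$. Implicit constants may depend on $\Phi,W,\lambda,\lambda'$, and we ignore null sets. Put $f_u=W_n(u,\cdot)$ and
\[
 S=\{u\colon E_{W_n}(f_u)<-\eta^2\}.
\]
Since $W$ is regular, the measure $\sigma$ of $S$ tends to zero.

For $s\in[0,1]$ obtain $U^s$ from $W_n$ by scaling the measure on $S$ by $1-s$ and renormalizing. Lemma~\ref{lem:var}(b) and \eqref{eq:zero} give
\[
 s\sigma\eta^2\le h(s)=O(\sigma),\qquad Q(U^s)-Q(W_n)=\lambda_nh(s)+O(s^2\sigma^2)=(\lambda+o(1))h(s).
\]
The graphon $U^1$ is the restriction of $W_n$ to $\Omega\setminus S$.

Now let $u\notin S$. By \eqref{eq:zero} and Lemma~\ref{lem:var}(e), the $\lambda$-deficiency of $f_u$ with respect to $W$ is $o(1)$, uniformly in $u$. Its $\lambda'$-deficiency is therefore $o(1)-(\lambda-\lambda')E_W(f_u)\le O(\eta^2)$. So $z_u=f_u^\sharp$ satisfies $\|f_u-z_u\|_1=O(\eta)$, and for $u,v\notin S$ we have
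\begin{equation}\label{eq:Dz}
 D_{W_n}(f_u,f_v)=D_W(z_u,z_v)+O(\eta).
\end{equation}
Each $z_u$ is the indicator function of a union of steps of $W$. Hence
\[
 U^2(u,v)=\one[D_W(z_u,z_v)\ge\lambda]
\]
defines a graphon on $\Omega\setminus S$ with at most $2^r$ steps.

We claim that $U^2\ge U^1$. The numbers $D_W(z_u,z_v)$ lie in a finite set determined by $W$. So for small $\eta$, the equation $U^2(u,v)=0$ and \eqref{eq:Dz} imply $D_{W_n}(f_u,f_v)<\lambda_n$. The proof of \eqref{eq:slack} uses only one multiplier. Applied to $W_n$, $\lambda_n$, and the row $f_u$ of deficiency zero, it shows that $W_n$ vanishes on almost all such pairs.

Next we claim that $\|U^2_u-U^1_u\|_1=O(\eta)$ for all $u\notin S$. For $v$ outside a set of measure $o(1)$ we have $\|f_v-W_v\|_1\le\eta$. This forces $z_v=W_v$, because both are indicator functions of unions of steps. For such $v$, the equation $U^2(u,v)=1$ implies $D_W(f_u,W_v)\ge\lambda-O(\eta)$ and hence $z_u(v)=1$. Thus $f_u\le U^2_u\le z_u$ outside a set of measure $o(1)$, which proves the claim.

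For $s\in[1,2]$ interpolate linearly between $U^1$ and $U^2$. The edge density increases, in total by $O(\eta)$. By the second claim and \eqref{eq:Dz}, on the support of $U^2-U^1$ we have
\[
 D_{U^s}(U^s_u,U^s_v)=D_W(z_u,z_v)+O(\eta+\sigma)\ge\lambda-O(\eta).
\]
Lemma~\ref{lem:var}(d) yields $\frac d{ds}Q(U^s)\ge(\lambda-O(\eta))h'(s)$. It remains to take $\eta$ small in terms of~$\eps$.
\end{proof}

\subsection{One-sided derivatives}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a) it suffices, by complementation, to work to the right of a point $x_0<1$. Put
\[
 d=\liminf_{x\downarrow x_0}\frac{I(x)-I(x_0)}{x-x_0}.
\]
We shall show that $I'(x)\to d$ as $x\downarrow x_0$ through points of differentiability. Since $I$ is the integral of $I'$, all difference quotients in $[x_0,x_0+\eps]$ then tend to $d$ as $\eps\to0$, which gives~(a).

Assume instead that $x_n\downarrow x_0$ and $\lambda_n=I'(x_n)\to\lambda\ne d$. Choose $W_n$ extremal at $x_n$, so that $\lambda_n\in\Lambda(W_n)$. We may suppose that $W_n\to W$ in the cut norm. Then $W$ is extremal at $x_0$ and $\lambda\in\Lambda(W)$.

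We first show that $d\in\Lambda(W)$. Let $f$ be a row and write $E=E_W(f)$, $V=V_W(f)$. We need $V\le dE$. For $E=0$ this follows from $\lambda\in\Lambda(W)$. If $E>0$, inserting $f$ into $W$ reaches all densities $x_0+h$ with small $h>0$. It shows $I(x_0+h)\ge I(x_0)+hV/E-O(h^2)$, so $d\ge V/E$. If $E<0$, we insert $f$ into $W_n$ until the density drops to $x_0$. This gives
\[
 I(x_0)\ge I(x_n)-(V/E+o(1))(x_n-x_0),
\]
so $d\le V/E$, as required.

Lemma~\ref{lem:round} now applies with $\lambda'=d$. Let $J=J_{2^r}$ and $\gamma=\lim_{x\downarrow x_0}J'(x)$, see \eqref{eq:J}. We have $J\le I$ and $J(x_0)=I(x_0)$, whence $\gamma\le d$. It suffices to prove that
\begin{equation}\label{eq:touch}
 \gamma\ne\lambda\qquad\text{and}\qquad J(x_n)\ge I(x_n)\ \text{ for large }n.
\end{equation}
Indeed, $J$ then touches $I$ from below at $x_n$, so $\lambda_n=J'(x_n)\to\gamma$, a contradiction. In both cases below, $x_n'=\rho(U^2)$ is the final density in Lemma~\ref{lem:round}.

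\smallskip\noindent\emph{Case 1: $\lambda>d$.} Here $\gamma<\lambda$. Choose $\eps>0$ with $J'\le\lambda-\eps$ on $(x_0,x_0+2\eps)$. For large $n$ we have $x_n\le x_n'<x_0+2\eps$, and so
\[
 I(x_n)+(\lambda-\eps)(x_n'-x_n)\le Q(U^2)\le J(x_n')\le J(x_n)+(\lambda-\eps)(x_n'-x_n).
\]
This proves \eqref{eq:touch}.

\smallskip\noindent\emph{Case 2: $\lambda<d$.} Choose $\eps>0$ with $\lambda+2\eps<d$. For large $n$ we have $I(x_n)-I(x_0)\ge(\lambda+2\eps)(x_n-x_0)$. Since $h(s)\le0$, Lemma~\ref{lem:round}(c) gives
\[
 Q(U^s)-I(x_0)\ge(\lambda+2\eps)\bigl(\rho(U^s)-x_0\bigr)+\eps|h(s)|.
\]
If $\rho(U^s)=x_0$, the right side would be positive, which is impossible. By continuity, $x_0<x_n'\le x_n$. Taking $s=2$ and $n\to\infty$ we obtain $\gamma\ge\lambda+2\eps$. Thus for large $n$,
\[
 J(x_n)\ge J(x_n')+(\lambda+\eps)(x_n-x_n')\ge I(x_n),
\]
where the last step is Lemma~\ref{lem:round}(c) again. This proves \eqref{eq:touch}, and with it~(a).

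\smallskip
Infinitely many jumps of size at least $\eps$ would accumulate at some point from one side, contrary to (a). This gives (b).

For (c), let $W$ be extremal at an outward corner $x$. By \eqref{eq:ins} we have $[I'_+(x),I'_-(x)]\subseteq\Lambda(W)$, so $W$ is a regular blow-up by Lemma~\ref{lem:rigid}. Its symmetric $0$--$1$ matrix $A$ and the vector $w$ of its step measures satisfy $Aw=x\one$ and $\one^\top w=1$. This linear system in $(w,x)$ has rational coefficients, so it also has a rational solution $(w',x')$. Then $x=w'^\top Aw=x'$.
\end{proof}

\section{Proofs for dense corners}\label{sec:T}

We shall describe a family of coloured graphons, called models, that encode the base~$4$ expansions of the numbers $t\in[0,1]$. We then construct a penalty $P$ that vanishes on the models and a reward $R$ that equals $T(t)$ on them. The key point is that a graphon with $P\le\delta^3$ has edge density within $O(\delta^2)$ of that of a nearby model. For this we need the models to be regular.

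\subsection{The function $T$}
For a sequence $\dd=(d_n)_{n\ge0}$ of \emph{digits} $d_n\in\{0,1,2,3\}$, let $t_n,p_n,q_n$ be the bounded solutions of
\begin{equation}\label{eq:rec}
\begin{gathered}
 t_n=\frac{d_n+t_{n+1}}4,\qquad p_n=1-2t_n+\frac{p_{n+1}}4,\\
 q_n=3t_n-2t_n^2+\frac{q_{n+1}-d_np_{n+1}}{16}.
\end{gathered}
\end{equation}
Then $t_n\in[0,1]$, every number in $[0,1]$ occurs as $t_0$, and
\[
 T(t_0)=\sum_{n\ge0}16^{-n}t_n(1-t_n),\qquad p_0=\sum_{n\ge0}4^{-n}(1-2t_n).
\]
The vector $y_n=(t_n,t_n^2,p_n,q_n)$ lies in $[-2,2]^4$ and obeys a rational affine recurrence $y_n=b_{d_n}+S_{d_n}y_{n+1}$. The four matrices $S_d$ are lower triangular with diagonal $(\frac14,\frac1{16},\frac14,\frac1{16})$. Hence
\begin{equation}\label{eq:contr}
 \text{every product of $j$ of the matrices $S_d$ has norm $O(3^{-j})$.}
\end{equation}

For $t\in[0,1]$ and $h\in\RR$ we have $g(t+h)\ge(t+h)(1-t-h)$. As $g$ is also $1$-Lipschitz,
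\[
 g(t+h)-g(t)-(1-2t)h\ge-\min\{h^2,2|h|\}\ge-2|h|^{3/2}.
\]
Applying this to each term of the series, we get
\begin{equation}\label{eq:tangent}
 T(t_0+h)\ge T(t_0)+p_0h-4|h|^{3/2}\qquad\text{for all }h\in\RR.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:T}, assuming Theorem~\ref{thm:T}]
Termwise differentiation shows that $T'_+(t)-T'_-(t)=\frac83\cdot4^{-n}$ if $n\ge0$ is least with $4^nt\in\ZZ$. These corners are dense, and their jumps have infinite sum in every interval.

Let $\Delta(s)=T(s+\frac38)-3T(s+\frac28)+3T(s+\frac18)-T(s)$. Since $\Delta(0)=\frac1{16}$, there is $s_0\in(0,\frac58)$ with $\Delta\ge\frac1{20}$ on $[0,s_0]$. For $a\in4^{-n}\ZZ$, the function $T(a+4^{-n}s)-16^{-n}T(s)$ is a polynomial of degree at most two in $s\in[0,1]$. So for $s\in[0,s_0]$, the third difference of $T$ over the points $a+4^{-n}(s+j/8)$, $0\le j\le3$, is at least $16^{-n}/20$.

Suppose that $T$ had a second order expansion at $t$, even just along a set of Lebesgue density one at $t$. For large $n$ choose $a$ with $t\in[a,a+4^{-n}]$, and then $s\in[0,s_0]$ such that all four points lie in that set. Their third difference would be $o(16^{-n})$, a contradiction. By the Lebesgue density theorem it follows that $T$ agrees with any $C^2$ function only on a null set. An algebraic curve is a finite union of points, vertical lines, and graphs of $C^2$ functions, so the last assertion follows as well.
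\end{proof}

\subsection{Removing colours}
A \emph{coloured graphon} is a $\{0,1\}$-valued graphon together with a measurable map from $\Omega$ to a fixed finite set $\mathcal C$. A \emph{statistic} is the expectation of a rational-valued function of the colours and adjacencies of finitely many independent random points. Sums and products of statistics are statistics. A statistic that ignores the colours has the form $Q(W)$ for a quantum graph $Q$ with rational coefficients.

As in the work of Hatami and Norin~\cite{HN11,HN19}, we read off colours from a rigid subgraph. Fix a graph $F$ on $[N]$ and a map $\chi\colon\{0,1\}^N\to\mathcal C$. A \emph{root} in $W$ is a tuple $(r_1,\dots,r_N)\in\Omega^N$ such that for $i\ne j$ we have $W(r_i,r_j)=1$ exactly when $ij\in E(F)$. A root gives each point $a$ the colour $\chi(W(a,r_1),\dots,W(a,r_N))$.

\begin{lemma}\label{lem:colour}
Let $f\ge0$ be continuous on $[0,1]$, let $\alpha\in(0,1)$ be rational, and let $G$ be a statistic with $G\le f(\rho)$ for all coloured graphons. Then there is a quantum graph $Q$ with rational coefficients such that $I(Q,x)\le f(x)$ for all $x$. Equality holds at $x=\rho(W)$ for every $\{0,1\}$-valued $W$ whose roots have measure $\alpha$ and all give colourings with $G=f(x)$.
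\end{lemma}

\begin{proof}
Write $\alpha=i/j$ and put $\psi(s)=s^{i-1}(1-s)^{j-i}/(\alpha^i(1-\alpha)^{j-i})$. On $[0,1]$ we have $\psi\ge0$ and $s\psi(s)\le1$, with equality in the latter at $s=\alpha$. Let $s(W)$ be the measure of the roots, and let $G(W,r)$ be the value of $G$ under the colouring given by the root $r$. Then
\[
 Q(W)=\psi(s(W))\int_{\text{roots}}G(W,r)\,dr
\]
is a statistic that ignores colours. It is at most $f(\rho(W))$, with equality in the stated case. Since finite graphs correspond to $\{0,1\}$-valued graphons, the lemma follows.
\end{proof}

\subsection{The models}
For the rest of this section we multiply the probability measure by~$6$ and call the result \emph{mass}, written $|\cdot|$. All integrals refer to mass.

Fix a simplex with integer vertices that contains $[-2,2]^4$, and call its five vertices \emph{labels}. The \emph{phases} are $*$ and the elements of $\ZZ_3$. The \emph{successor} of the phase $*$ is $1$, and that of $j\in\ZZ_3$ is $j+1$. \emph{Residues} are elements of $\ZZ_m$ and \emph{signs} are $\pm1$. The integer $m$ and a multiple $N$ of $m$ will be chosen below. There are four kinds of colours, which split every coloured graphon into sets $X$, $X'$, $Y$, $Z$.
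\begin{itemize}
\item A colour of $X$ consists of a phase, a digit, a label, a residue, and a sign. We write $d(a)$ for the digit of a point $a$ and $\eta(a)$ for the first coordinate of its label. The points of $X$ with phase $*$ form the set $X_*$.
\item The colours of $X'$ are a second copy of those of $X$.
\item A colour of $Y$ consists of a number $\eta\in\{0,1\}$ and a residue.
\item A colour of $Z$ consists of an index $i\in[N]$ and a sign. Its residue is $i\bmod m$.
\end{itemize}

For $a,b\in X\cup X'$ define the symmetric function
\[
 \sigma(a,b)=\begin{cases}
 \frac18(d(a)+d(b))&\text{if both phases are }*,\\
 \frac18(d(a)+d(b))-\eta(a)-\eta(b)&\text{if the phases are equal and not }*,\\
 \frac12\eta(b)&\text{if the phase of $b$ succeeds that of }a,\\
 0&\text{if the phases are $*$ and }0.
 \end{cases}
\]
Define another symmetric function by
\[
 K(a,b)=\begin{cases}
 -\frac12\sigma(a,b)&\text{if $a,b\in X$ or }a,b\in X',\\
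 \frac12\sigma(a,b)&\text{if }a\in X,\ b\in X',\\
 \eta(a)\bigl(\frac16-\one[b\in X_*]\bigr)&\text{if }a\in Y,\ b\notin Y,\\
 \frac16(\eta(a)+\eta(b))&\text{if }a,b\in Y,\\
 0&\text{if }a\in Z,\ b\notin Y.
 \end{cases}
\]
Choose a rational $\kappa>0$ with $\kappa|K|<\frac12$, and then $m$ such that all values of $m(\frac12+\kappa K)$ are integers.

We now realize the densities $\frac12+\kappa K$ by a symmetric function $B(a,b)\in\{0,1\}$ of the colours of $a$ and $b$. If $a\in Z$ and $b\notin Y$, we set $B(a,b)=1$ when the product of their signs equals $\theta_{ab}$. Here $\theta_{ab}=\pm1$ depends only on the unordered pair of their colours with the signs omitted, and it will be chosen in Lemma~\ref{lem:root}. For all other pairs we set $B(a,b)=1$ when the sum of the residues lies in $\{1,\dots,m(\frac12+\kappa K(a,b))\}\subseteq\ZZ_m$.

\begin{definition}
The \emph{model} $W_\dd$ is the following coloured graphon.
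\begin{itemize}
\item $X$ is the disjoint union of \emph{levels} $X_0,X_1,\dots$ with $|X_n|=2^{-n}$. The points of $X_n$ have digit $d_n$. Their phase is $*$ for $n=0$ and $n\bmod3$ otherwise. Their labels have mean $y_n$, and the pair of residue and sign is uniform and independent of the label.
\item Each colour of $X'$ has the same mass as its counterpart in $X$.
\item $|Y|=1$, the mean of $\eta$ on $Y$ is $t_0$, and the residue is uniform and independent of $\eta$.
\item Each colour of $Z$ has mass $1/(2N)$.
\item $W_\dd=1-B$ on all sets $X_i\times X_j$ with $|i-j|\le1$, and $W_\dd=B$ elsewhere.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:reg}
Every point of $W_\dd$ has a neighbourhood of mass $3+\kappa t_0/6$. The same holds for an additional point of mass zero that is joined to the model according to $B$, unless it has a colour of $X_*$.
\end{lemma}

\begin{proof}
Since residues and signs are uniform, $\int B(a,b)\,db=3+\kappa\int K(a,b)\,db$. For $a\notin Y$ the contributions of $X$ and $X'$ to the last integral cancel, so it equals $t_0/6-t_0\one[a\in X_*]$. For $a\in Y$ it equals $\eta(a)(\frac56-1)+\frac16(\eta(a)+t_0)=t_0/6$.

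For $a\in X_n$, replacing $B$ by $1-B$ adds $\kappa$ times the integral of $\sigma(a,\cdot)$ over the levels $X_j$ with $|j-n|\le1$. For $n=0$ this integral is $(d_0+t_1)/4=t_0$. For $n\ge1$ it is
\[
 2^{-n}\Bigl(\eta(a)+\bigl(\tfrac14d_n-\eta(a)-t_n\bigr)+\tfrac14t_{n+1}\Bigr)=0.\qedhere
\]
\end{proof}

Put $c=\kappa/36$ and $\tau(W)=(\rho(W)-\frac12)/c$. Lemma~\ref{lem:reg} shows $\tau(W_\dd)=t_0$. Let $F$ be the graph on $[N]$ whose edges are the pairs $ij$ with $\theta_{ij}=1$.

\begin{lemma}\label{lem:root}
For large $N$ we can choose $\theta$ such that
\begin{enumerate}
\item distinct colours have distinct $B$-adjacencies to the colours $(1,+),\dots,(N,+)$ of $Z$;
\item in every model, every root has the colours $(1,s),\dots,(N,s)$ for a single sign $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the values of $\theta$ independently and uniformly. The number of colours outside $Z$ does not depend on $N$, so there are at most $3N$ colours in total.

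Two colours of $Y$ see different arcs of $\ZZ_m$. Two colours differing only in sign have complementary adjacencies. Any other two colours have the same adjacencies with probability at most $2^{2-N}$. Hence (a) holds with high probability.

For (b), note that the points of one colour in a model span a disjoint union of cliques or the complement of one. With high probability all cliques and independent sets of $F$ have size $O(\log N)$. Then every root has $O(\log^2N)\le N/2$ entries outside $Z$.

Let $\varphi(i)$ be the colour of the $i$th entry of a root, and let $D=\{i\colon\varphi(i)\ne(i,\pm)\}$. For distinct $i,j\notin D$ the signs satisfy $s_is_j\theta_{ij}=\theta_{ij}$, so they agree. It remains to exclude $k=|D|\ge1$. For given $k$ there are at most $2(3N^2)^k$ candidates for $\varphi$. Fix one with at least $N/2$ values in $Z$.

There are at least $k(N-2)/4$ pairs $\{i,j\}$ such that $i\in D$, $j\ne i$, and $\varphi(j)$ is a colour of~$Z$. Each of them forces $\theta_{ij}$ to equal a prescribed constant or a prescribed sign times $\theta_{\varphi(i)\varphi(j)}$. The latter variable differs from $\theta_{ij}$ unless $\varphi$ swaps the indices $i$ and $j$, which happens for at most $k/2$ pairs. So at least $k(N-4)/4$ equations with distinct left sides remain.

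Regard these equations as edges of a graph on the variables and one extra vertex for the constants. This graph has at least $k(N-4)/4$ non-isolated vertices, so it contains a forest with at least $k(N-4)/8$ edges. The equations in a forest hold independently, each with probability $\frac12$. Finally, $\sum_{k\ge1}2(3N^2)^k2^{-k(N-4)/8}\to0$.
\end{proof}

Fix such $N$ and $\theta$. All implicit constants below may depend on the choices made so far.

\subsection{Stability}
Consider an arbitrary coloured graphon $W$. For $a\in X$ let
\[
 H(a)=\{b\in X\colon W(a,b)\ne B(a,b)\},
\]
and for $a\notin X$ let $H(a)=\varnothing$. Split $H(a)$ into the set $H_0(a)$ of points with the phase of~$a$, the set $H_+(a)$ of points with the successor phase, and the remainder $H_-(a)$. In a model, all triples $(a,b,b')$ of points obey the following rules.
\begin{enumerate}[label=(R\arabic*)]
\item If $a\notin X$ or $b\notin X$, then $W(a,b)=B(a,b)$.
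\item If $a\in X_*$, then $b\notin H_-(a)$, and $b\in X_*$ implies $b\in H_0(a)$.
\item If $b\in H_0(a)$, then $d(a)=d(b)$, and $b'\in H(a)\Leftrightarrow b'\in H(b)$.
\item If $b\in H_+(a)$, then $b'\in H_+(a)\Leftrightarrow b'\in H_0(b)$, and $b'\in H_0(a)\Leftrightarrow b'\in H_-(b)$.
\end{enumerate}
Let $P_1$ be the mass of the triples that violate a rule.

For $L\subseteq X$ let $w(L)$ be the vector listing the mass in $L$ of each triple of label, residue, and sign. For any real vector $w$ with these indices, let $u(w)$ be its total mass, $y(w)\in\RR^4$ its mass-weighted sum of labels, and $v(w)$ the first coordinate of $y(w)$. The labels are affinely independent. So there is a unique vector $M_dw$ whose entries depend only on the label and which satisfies
\[
 u(M_dw)=2u(w),\qquad y(M_dw)=2u(w)b_d+2S_dy(w).
\]
The map $M_d$ is linear and rational. In the model $W_\dd$, the vectors $w_n=w(X_n)$ satisfy $w_n=M_{d_n}w_{n+1}$. Put
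\[
 P_2=\int_X\bigl\|w(H_0(a))-M_{d(a)}w(H_+(a))\bigr\|_2^2\,da.
\]

Finally, all models satisfy the following affine equations between colour masses. We have $|X|=2$ and $|X_*|=1$. Corresponding colours of $X$ and $X'$ have equal mass. A colour of $Y$ has mass $v(w(X_*))/m$ if $\eta=1$, and $(1-v(w(X_*)))/m$ if $\eta=0$. Each colour of $Z$ has mass $1/(2N)$. Let $P_3$ be the sum of the squared errors in these equations. Then $P=P_1+P_2+P_3$ is a nonnegative statistic that vanishes on all models.

\begin{lemma}\label{lem:stab}
Let $\delta>0$ be sufficiently small and suppose $P(W)\le\delta^3$. Put $e_n=(2^n\delta^3)^{1/2}$. There are a digit sequence $\dd$, an integer $\ell$ with $2^{-\ell}=\Theta(\delta)$, and a partition $X=L_0\cup\dots\cup L_\ell\cup\Gamma$ with the following properties.
\begin{enumerate}
\item The points of $L_n$ have the phase and digit of the $n$th level of $W_\dd$, and $w(L_n)=w_n+O(e_n)$.
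\item $|\Gamma|=O(\delta)$ and $|X_*\setminus L_0|=O(\delta^3)$.
\item With $L_{-1}=L_{\ell+1}=\varnothing$, we have for every $n\le\ell$
\[
 \int_{L_n}\bigl|H(a)\mathbin\triangle(L_{n-1}\cup L_n\cup L_{n+1})\bigr|\,da=O(2^n\delta^3).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta(a,b)$ be the mass of the points $b'$ for which $(a,b,b')$ violates a rule. For $a\in X$ let $\beta(a)$ be $\int\beta(a,b)\,db$ plus the integrand of $P_2$, so that $\int_X\beta\le\delta^3$. Let $\ell$ be maximal with $2^{-\ell}\ge C_0\delta$, where $C_0$ is a large constant. For $n\le\ell$ we have
\[
 4^n\delta^3\le e_n\le C_0^{-3/2}2^{-n}.
\]

We choose points $r_0\in X_*$ and $r_{n+1}\in H_+(r_n)$ for $n<\ell$ such that
\begin{equation}\label{eq:reps}
 \beta(r_n)\le9\cdot2^n\delta^3,\qquad\beta(r_n,r_{n+1})\le81\cdot4^n\delta^3,\qquad|H_0(r_n)|=2^{-n}+O(e_n),
\end{equation}
with an implicit constant independent of $C_0$. Since $|X_*|=1+O(e_0)$, averaging gives $r_0$ with the first property. By (R2), the sets $X_*\setminus H_0(r_0)$ and $H_-(r_0)$ have mass $O(\delta^3)$, which gives the third.

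Given $r_n$, the $P_2$-term in $\beta(r_n)$ shows that $|H_+(r_n)|=\frac12|H_0(r_n)|+O(e_n)$. This is at least $2^{-n}/3$ if $C_0$ is large. By Markov's inequality, some $r_{n+1}\in H_+(r_n)$ has $\beta(r_{n+1})\le9\cdot2^n\delta^3$ and $\beta(r_n,r_{n+1})\le9\cdot2^n\beta(r_n)$. Rule (R4) then gives
\begin{equation}\label{eq:link}
 |H_+(r_n)\mathbin\triangle H_0(r_{n+1})|+|H_0(r_n)\mathbin\triangle H_-(r_{n+1})|=O(4^n\delta^3).
\end{equation}
Thus the error in the last part of \eqref{eq:reps} is halved and then increased by $O(e_n)$. So it stays $O(e_{n+1})$ with a uniform constant. This completes the choice of the points, and we now fix $C_0$.

Put $d_n=d(r_n)$ for $n\le\ell$ and $d_n=0$ afterwards. By \eqref{eq:reps} and \eqref{eq:link}, the errors $\zeta_n=w(H_0(r_n))-w_n$ satisfy
\[
 \zeta_n=M_{d_n}\zeta_{n+1}+O(e_n)\ \ (n<\ell),\qquad u(\zeta_n)=O(e_n),\qquad\zeta_\ell=O(2^{-\ell})=O(e_\ell).
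\]
Hence $y(\zeta_n)=2S_{d_n}y(\zeta_{n+1})+O(e_n)$. By \eqref{eq:contr} and $2\sqrt2<3$,
\[
 y(\zeta_n)=O\Bigl(\sum_{j\ge0}(2/3)^je_{n+j}\Bigr)=O(e_n).
\]
Since $M_dw$ depends only on $u(w)$ and $y(w)$, it follows that $\zeta_n=O(e_n)$.

Define $L_n=\{b\in H_0(r_n)\colon\beta(r_n,b)\le2^{-n-2}\}$. Markov's inequality gives $|H_0(r_n)\setminus L_n|=O(4^n\delta^3)$. By (R3), each $b\in L_n$ has digit $d_n$ and satisfies $2^{-n-1}<|H_0(b)|<2^{-n+1}$. Distinct indices with the same phase differ by at least $3$, so the sets $L_n$ are disjoint. This proves (a). Part (b) follows from $|X|=2+O(e_0)$, from $\sum_{n\le\ell}e_n=O(\delta)$, and from the choice of $r_0$.

For (c), rule (R3) gives $\int_{L_n}|H(a)\mathbin\triangle H(r_n)|\,da\le\beta(r_n)$. Moreover, $H(r_n)$ differs from $L_{n-1}\cup L_n\cup L_{n+1}$ by mass $O(4^n\delta^3)$. This follows from \eqref{eq:link}, the bound on $H_-(r_0)$, and $|H_+(r_\ell)|=O(2^{-\ell})=O(4^\ell\delta^3)$. As $|L_n|=O(2^{-n})$, part (c) follows.
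\end{proof}

\begin{lemma}\label{lem:dens}
In the situation of Lemma~\ref{lem:stab} we have $\tau(W)=t_0+O(\delta^2)$.
\end{lemma}

\begin{proof}
Let $\widehat W$ equal $1-B$ on the sets $L_i\times L_j$ with $|i-j|\le1$, and $B$ elsewhere. By (R1) and Lemma~\ref{lem:stab}, it differs from $W$ on a set of mass $O(\delta^3+2^\ell\delta^3+|\Gamma|^2)=O(\delta^2)$.

Classify the points of $\widehat W$ and of $W_\dd$ by colour and level, where $L_n$ has level $n$ and points in $\Gamma$ or outside $X$ have no level. The two graphons then become two weightings of the same countable graph with loops. The difference $\nu$ of these weightings has sum zero and $\|\nu\|_1=O(\delta)$. Inside $X$ this bound comes from Lemma~\ref{lem:stab}(a) and (b), and outside $X$ it then follows from $P_3\le\delta^3$.

The edge density is a quadratic form in the weights, so we expand it around $W_\dd$. The term quadratic in $\nu$ is $O(\delta^2)$. The linear term is proportional to the integral of the degrees in $W_\dd$ against $\nu$. By Lemma~\ref{lem:reg} these degrees are all equal, except on the classes making up $X_*\setminus L_0$. So the linear term is $O(\delta^3)$.
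\end{proof}

\subsection{The reward}
The natural way to measure $T(t_0)$ is to sum $\phi(u,v)=u^2v(u-v)$ over the levels. This sum is sensitive to the errors $e_n$ at first order. We cancel these errors with Lagrange multipliers, which are stored in the last two coordinates of the labels.

Write $z(w)=(u(w),v(w))$, and let $\pi(w)$ consist of the fourth and the third coordinate of $y(w)$, in this order. Put $A_d(u,v)=(u/2,\,2v-du/2)$, and define the homogeneous cubic polynomial
\[
 h_d(w,w')=uv(u-v)+\frac u4\,\pi(w')\cdot\bigl(A_dz(w)-z(w')\bigr),\qquad\text{where }(u,v)=z(w).
\]
The reward is the statistic
\[
 R=\int_Xh_{d(a)}\bigl(w(H_0(a)),w(H_+(a))\bigr)\,da+\pi(w(X_*))\cdot\bigl((1,\tau)-z(w(X_*))\bigr).
\]
For the model $W_\dd$ put
\[
 z_n=z(w_n)=2^{-n}(1,t_n),\qquad \xi_n=4^{-n}\pi(w_n)=8^{-n}(q_n,p_n).
\]
Since $\nabla\phi(z_n)=8^{-n}(3t_n-2t_n^2,\,1-2t_n)$, the recurrences \eqref{eq:rec} say that
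\begin{equation}\label{eq:adj}
 z_{n+1}=A_{d_n}z_n,\qquad\xi_n=\nabla\phi(z_n)+A_{d_n}^\top\xi_{n+1}.
\end{equation}
In particular, $R(W_\dd)=\sum_n\phi(z_n)=T(t_0)$.

\begin{lemma}\label{lem:rew}
In the situation of Lemma~\ref{lem:stab} we have $R(W)=T(t_0)+p_0(\tau(W)-t_0)+O(\delta^3)$.
\end{lemma}

\begin{proof}
For $a\in X$ let $\err(a)$ be the mass of the points $b\in X$ with $W(a,b)\ne\widehat W(a,b)$. The contribution of the points $b\in L_n$ to this function is $O(2^{-n})$ pointwise and has integral $O(2^n\delta^3)$. So its $L^3$-norm is $O(2^{-n/3}\delta)$. The contribution of $\Gamma$ is $O(\delta)$ pointwise. Minkowski's inequality yields $\int_X\err^3=O(\delta^3)$.

A point $a\in L_\ell\cup\Gamma$ has $|H(a)|\le\err(a)+O(\delta)$. So these points contribute $O(\delta^3)$ to the integral in $R$. For $a\in L_n$ with $n<\ell$, the integrand differs from $h_{d_n}(w(L_n),w(L_{n+1}))$ by $O(4^{-n}\err(a)+\err(a)^3)$. Since $\int_{L_n}\err=O(2^n\delta^3)$, the integral in $R$ equals
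\begin{equation}\label{eq:sum}
 \sum_{n<\ell}|L_n|\,h_{d_n}\bigl(w(L_n),w(L_{n+1})\bigr)+O(\delta^3).
\end{equation}

Put $\Delta_n=z(w(L_n))-z_n=O(e_n)$. We have $\frac14|L_n|^2\pi(w(L_{n+1}))=\xi_{n+1}+O(4^{-n}e_n)$. By Taylor's formula and \eqref{eq:adj}, the $n$th summand in \eqref{eq:sum} is
\begin{multline*}
 \phi(z_n)+\nabla\phi(z_n)\cdot\Delta_n+\xi_{n+1}\cdot(A_{d_n}\Delta_n-\Delta_{n+1})+O(4^{-n}e_n^2)\\
 =\phi(z_n)+\xi_n\cdot\Delta_n-\xi_{n+1}\cdot\Delta_{n+1}+O(2^{-n}\delta^3).
\end{multline*}
The sum telescopes. Both $\xi_\ell\cdot\Delta_\ell$ and $\sum_{n\ge\ell}\phi(z_n)$ are $O(\delta^4)$, so \eqref{eq:sum} equals $T(t_0)+\xi_0\cdot\Delta_0+O(\delta^3)$.

By Lemmas~\ref{lem:stab} and~\ref{lem:dens}, the remaining term of $R$ is
\[
 \bigl(\xi_0+O(\delta^{3/2})\bigr)\cdot\bigl((0,\tau-t_0)-\Delta_0\bigr)+O(\delta^3)=p_0(\tau-t_0)-\xi_0\cdot\Delta_0+O(\delta^3).
\]
Adding the two expressions proves the lemma.
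\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
If $\delta$ is small and $P\le\delta^3$, then Lemma~\ref{lem:rew}, inequality \eqref{eq:tangent}, and Lemma~\ref{lem:dens} give
\[
 R\le T(\tau)+4|\tau-t_0|^{3/2}+O(\delta^3)=T(\tau)+O(\delta^3).
\]
Moreover, $R$ is bounded and $T\ge0$. So for a large integer $C$, the statistic $G=R-CP$ satisfies $G\le T(\tau)$ for all coloured graphons, with equality for the models.

By Lemma~\ref{lem:root}(a) we can choose $\chi$ such that, in every model, a root with colours $(1,+),\dots,(N,+)$ reproduces the given colouring. A root with colours $(1,-),\dots,(N,-)$ then gives the same colouring with all signs reversed. The result is isomorphic to the model, because signs are uniform and $B$ is invariant under this reversal. By Lemma~\ref{lem:root}(b) there are no other roots, so the roots have probability $\alpha=2(12N)^{-N}$ in every model. The theorem now follows from Lemma~\ref{lem:colour} with $f(x)=T((x-\frac12)/c)$.
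\end{proof}

\section{Proofs for the remaining examples}\label{sec:ex}

\begin{proof}[Proof of Proposition~\ref{prop:ex}(a)]
Let $x=p/q$. Let $W$ have $q$ steps of equal measure, indexed and coloured by $\ZZ_q$, where steps $i$ and $j$ are joined when $i+j\in\{1,\dots,p\}$. This graphon is regular of density $x$, and its $q$ rows are distinct.

For any $\ZZ_q$-coloured graphon with colour measures $m_i$, let $P$ be the measure of the pairs violating this adjacency rule plus $\sum_i(m_i-1/q)^2$. Regularity and the Cauchy--Schwarz inequality give $|\rho-x|\le qP$. So $G=1-qP$ satisfies $G\le1-|\rho-x|$.

Let $F$ be the graph spanned by two points from each step of $W$, and let $\chi$ recover the step of a point from its adjacencies to these points. Two vertices of $F$ from different steps are distinguished by a third vertex, so every root in $W$ sends them to different steps. Hence every root induces a permutation of $\ZZ_q$ that preserves the adjacency rule, and its colouring has $P=0$. Lemma~\ref{lem:colour} gives $Q$ with $I(Q,x)=1$ and $I(Q,x')\le1-|x'-x|$ for all $x'$.
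\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}(b)]
For $j\ge3$ let $s_j(W)=\sum\mu^j$, where $\mu$ runs over the eigenvalues of the kernel $W-\rho(W)$. This is the homomorphism density of the cycle $C_j$ in that kernel, so it is given by a quantum graph. The same is therefore true of
\[
 P_\theta=s_3^2+\sum\mu^4\bigl((1-\theta)s_4\mu-s_5\bigr)^2\bigl((1-\theta)s_4\mu+\theta s_5\bigr)^2
 \quad\text{and}\quad Q=\bigl(\rho-\tfrac12\bigr)s_4-P_\theta.
\]
We shall choose $\theta\in(2,3)$ with $\theta^3$ irrational.

First, $P_\theta=0$ implies $s_4=0$. Otherwise the nonzero eigenvalues would consist of $k$ copies of some $a\ne0$ and $l$ copies of $-\theta a$, with $k+l>0$. Then $s_3=0$ would give $k=l\theta^3$, which is impossible. Constant graphons show $I\ge0$, so a graphon that is extremal at $\frac12+h$ has $P_\theta\le|h|$. By compactness its value of $s_4$ tends to zero with $h$. Hence $0\le I(\frac12+h)\le o(|h|)$, and $I(\frac12)=I'(\frac12)=0$.

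Now let $k,l$ be positive integers with $\theta'=(k/l)^{1/3}\in(2,3)$, and put $a=1/(4k+12l)$. Let $\mu_1,\dots,\mu_{k+l}$ consist of $k$ copies of $a$ and $l$ copies of $-\theta'a$. Take orthonormal $\pm1$-valued functions $f_i$ of mean zero. For $0<h\le\frac14$ the graphon
\[
 \tfrac12+h+\sum_i\mu_if_i(u)f_i(v)
\]
has density $\frac12+h$ and satisfies $s_3=0$ and $s_5=(1-\theta')as_4$. Its value $s_4=\alpha_{k,l}>0$ does not depend on $h$. Since $P_{\theta'}=0$ for this graphon, we get $P_\theta\le C|\theta-\theta'|^2$ with an absolute constant $C$.

Choose $0<h_{k,l}<1/(4l)$ with $\omega(h_{k,l})+Ch_{k,l}\le\alpha_{k,l}$. By Baire's theorem there is $\theta\in(2,3)$ with $\theta^3$ irrational such that $|\theta-(k/l)^{1/3}|<h_{k,l}$ for pairs $(k,l)$ with arbitrarily large $l$. For the corresponding $h=h_{k,l}$ we obtain $I(\frac12+h)\ge h\alpha_{k,l}-Ch^2\ge h\,\omega(h)$.
\end{proof}

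\section{Concluding remarks}\label{sec:rem}

Theorem~\ref{thm:main} applies in particular to single graphs, but our examples are quantum graphs with many constituents. We do not know whether single graphs behave better.

\begin{problem}
Is there a graph $F$ for which the corners of $I(F,\cdot)$ are dense in an interval?
\end{problem}

None of the corners of $T$ is outward, and Theorem~\ref{thm:main}(c) shows that outward corners are much more restricted.

\begin{problem}
Can the outward corners of $I(Q,\cdot)$ be dense in an interval?
\end{problem}

Finally, Proposition~\ref{prop:ex}(b) rules out a H\"older condition on the derivative that holds everywhere, and Theorem~\ref{thm:T} rules out a second derivative that exists almost everywhere. An intermediate question remains open.

\begin{problem}
Is there $\alpha>0$ such that for every $Q$ the function $I=I(Q,\cdot)$ satisfies $I(x+h)=I(x)+I'(x)h+O_{Q,x}(|h|^{1+\alpha})$ for almost all $x$?
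\end{problem}

\end{document}
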